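\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fld}{{\mathbf k}}
\newcommand{\Pp}{{\mathbb P}}
\newcommand{\Nn}{{\mathbb N}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\PV}{{\mathcal V}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
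\newcommand{\pp}{{\mathfrak p}}
\newcommand{\sI}{{\mathfrak s}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{Homogeneous equations and cohomology of graph varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{picture variety} $\PV^d(G)$ of a graph $G$ is the closure of the set of configurations of distinct points in $\Pp^d$, one for each vertex, together with the lines joining adjacent points. Martin found equations that cut out an affine chart of $\PV^2(G)$ set-theoretically. We determine the multihomogeneous coordinate ring of the whole variety. For every graph, every $d\ge2$ and every characteristic, we obtain:
\begin{enumerate}
\item Explicit generators for the prime ideal of $\PV^d(G)$. In the plane we find a minimal generating set, to which a rigidity circuit on $n$ vertices contributes $\binom{n+1}{2}$ determinants.
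\item A proof that the coordinate ring is normal and Cohen-Macaulay, with rational singularities in characteristic zero.
\item A Borel-Weil theorem for $\PV^d(G)$, with vanishing of higher cohomology.
\end{enumerate}
We also show that every product of ideals of $2\times2$ minors of pairs of columns of a generic matrix has a linear resolution.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines all polynomial relations among general points of projective space and a prescribed set of the lines joining them. A \emph{picture} of a graph $G=(V,E)$ in $\Pp^d$ assigns a point $p_v$ to each vertex $v$, and a line $\ell_e$ through $p_v$ and $p_w$ to each edge $e=vw$. The \emph{picture variety} $\PV^d(G)$ is the closure of the set of pictures whose points are distinct. It was introduced for $d=2$ by Martin \cite{M1}; see \cite{EM} for larger $d$.

Martin's main theorem \cite[Theorem 5.6]{M1} concerns the affine chart of $\PV^2(G)$ on which all points and all slopes are finite. It says that this chart is cut out set-theoretically by the incidence equations and one \emph{tree polynomial} $\tau(C)$ for each rigidity circuit $C$ of $G$. He also proved that $\PV^2(G)$ is Cohen-Macaulay when $G$ has no rigidity circuits. He conjectured that the equations suffice scheme-theoretically and that the Cohen-Macaulay property always holds. Finally, he asked how far the properties of Magyar's configuration varieties \cite{Mag} extend to other configuration varieties, and offered graph varieties as the first test. Magyar's varieties are projectively normal and satisfy a Borel-Weil theorem.

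The local questions can now be treated by general theory, because over an affine chart the picture variety is a blowup along linear subspaces. Li \cite{Li} showed that such varieties are multiplicity-free and have determinantal equations. They are therefore normal and Cohen-Macaulay by a theorem of Brion \cite{Bri}; see also Bruns and Conca \cite[Theorem 6.9]{BC}, and Larson \cite{Lar} for $F$-rationality. The closure in $(\Pp^1)^E$ of the set of slope vectors is the Schubert variety of a pair of linear spaces, both equal to the cut space of $G$. Over $\mathbb C$, Berget and Fink \cite[Theorems A and B]{BF} prove that such a variety has rational singularities and a universal Gr\"obner basis indexed by circuits. We claim no novelty for the local consequences of these results that we recover below.

Our subject is the multihomogeneous coordinate ring $\cR_G$ of the projective variety $\PV^d(G)$, which these results do not describe. Indeed $\PV^d(G)$ is not multiplicity-free in general: there are two plane triangles with vertices on three general lines and sides through three general points. The closest earlier work is that of van der Kallen and Magyar \cite{KM}, who prove Borel-Weil and vanishing theorems for three points and the lines joining them. Ponce, Sturmfels and Trager \cite{PST} find the prime ideal of concurrent lines in $\Pp^3$, which is the case of a star with its points forgotten. Algebraically, $\cR_G$ is the multi-Rees algebra of the ideals of $2\times2$ minors of pairs of columns of a generic matrix. Multi-Rees algebras of certain Borel-fixed ideals of maximal minors are treated in \cite{BC2}.

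Here $G$, $d\ge2$ and the characteristic are arbitrary. In Section~\ref{linear-section} we compute the homology of a derived tensor product of ideals generated by linear forms (Theorem~\ref{homology-thm}). In Section~\ref{cohomology-section} we globalize this computation. We prove that line bundles of nonnegative multidegree on $\PV^d(G)$ have no higher cohomology, that their sections are the graded pieces of $\cR_G$, and that every product of the ideals of minors above has a linear resolution (Theorem~\ref{BW-thm}).

The main results are in Section~\ref{equations-section}. The prime ideal of $\PV^d(G)$ is generated by three explicit families of forms, coming from incidences, from concurrent lines, and from the cycle spaces of subgraphs (Theorem~\ref{equations-thm}). In the plane it is minimally generated by the forms $\ell_e(p_v)$, the determinants of triples of lines at a vertex, and $\binom{n+1}{2}$ determinants for each rigidity circuit on $n$ vertices, one of which is the tree polynomial (Theorem~\ref{plane-thm}). In Section~\ref{CM-section} we prove that $\cR_G$ is Cohen-Macaulay, with rational singularities in characteristic zero (Theorem~\ref{CM-thm}).

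Magyar obtains his vanishing theorems by Frobenius splitting. That method is not available here, since even the picture variety of a star need not be Frobenius split (Remark~\ref{split-rmk}). Our tools are Beilinson's resolution of the diagonal \cite{Bei} and reduction modulo a general linear form, as used by Conca and Herzog \cite{CH}.

\section{Definitions}

Let $\fld$ be an algebraically closed field, let $d\ge2$, and let $U$ be the space of linear forms on $\Pp^d$. We represent a point by a vector $p\in U^*$ and a line by its Pl\"ucker vector $\ell\in\Lambda^2U^*$. Contraction of $\alpha\in\Lambda U$ with these is written $\iota_p\alpha$ and $\iota_\ell\alpha$.

A \emph{graph} $G=(V,E)$ is finite and has no loops, but may have parallel edges. Each edge has a fixed orientation $e=[v,w]$. Vertices and edges also denote the corresponding unit vectors, and $|c|$ is the sum of the entries of an integer vector $c$. For $a\in\Nn^E$, the graph $G_a$ has vertex set $V$ and $a_e$ copies of each oriented edge $e$. The \emph{cycle space} $Z(F)$ of $F\subset E$ is the kernel of the map $\fld^F\to\fld^V$ sending $[v,w]$ to $w-v$.

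The \emph{blocks} of $F$ are the vertex sets of the components of $(V,F)$. We write $F_A$ for the set of edges of $F$ inside a block $A$. We call $F$ a \emph{flat} if it contains every edge with both endpoints in one block. In that case $G/F$ is the graph whose vertices are the blocks and whose edge set is $E\sm F$.

Put $X=(\Pp^d)^V$. For a flat $F$, let $X_F\subset X$ be the locus where the points of each block coincide; it is the space $X$ of the graph $G/F$. The picture variety $\PV=\PV^d(G)$ lies in
\[
\Gr(G)=X\times\prod_{e\in E}\Gr(2,U^*),
\]
and the projection $\pi:\PV\to X$ is birational. Let $L_e$ be the Pl\"ucker line bundle of the factor $e$. For $a\in\Zz^E$ and $b\in\Zz^V$, put $\Oo(a,b)=\Oo_X(b)\otimes\bigotimes_eL_e^{a_e}$.

Let $S$ be the polynomial ring in the coordinates of the $p_v$. The coordinate ring $A_G$ of $\Gr(G)$ is obtained from $S$ by adjoining the coordinates of the $\ell_e$, subject to the Pl\"ucker relations. It is graded by $(a,b)\in\Nn^E\times\Nn^V$. Let $\pp_G\subset A_G$ be the prime ideal of $\PV$, and let $\cR_G=A_G/\pp_G$. If $I_e\subset S$ is the ideal generated by the coordinates of $p_v\wedge p_w$, then the substitution $\ell_e=p_v\wedge p_w$ gives
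\[
\cR_G\cong\bigoplus_{a\in\Nn^E}I^a,\qquad I^a=\prod_eI_e^{a_e}.
\]
Finally, let $D_b(G)=S_b\otimes\bigotimes_{e\in E}\Lambda^2U$ be the space of forms that have degree $b$ in the points and are linear in every line. Identifying the copies of each edge gives a surjection $D_b(G_a)\to(A_G)_{a,b}$.

\section{Arrangements of Linear Subspaces}\label{linear-section}

Let $(W_e)_{e\in E}$ be a finite family of subspaces of a finite-dimensional vector space $W$, and put $W_F=\sum_{e\in F}W_e$. We write $J_e$ and $J_F$ for the ideals generated by $W_e$ and $W_F$. Call $z\in W_e$ \emph{general} if it lies in $W_F$ only when $W_e\subset W_F$. Such vectors exist because $\fld$ is infinite.

For the symmetric algebra, the decomposition in the next lemma is due to Conca and Herzog \cite{CH}.

\begin{lemma}\label{CH-lemma}
In both $\Sym W$ and $\Lambda W$ we have
\[
\prod_{e\in E}J_e=\bigcap_{F\subset E}J_F^{|F|}.
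\]
If $z\in W_e$ is general, the intersection of this ideal with $(z)$ is $z\prod_{e'\ne e}J_{e'}$.
\end{lemma}

\begin{proof}
The product is contained in the intersection. For the converse, use induction on $\dim W+|E|$. We may assume that $E$ and all $W_e$ are nontrivial. Let $z\in W_e$ be general, suppose that $zf$ lies in the intersection, and let $F\subset E\sm e$.

If $z\notin W_F$, then $zf\in J_F^{|F|}$ gives $f\in J_F^{|F|}$. If $z\in W_F$, then $J_F=J_{F\cup e}$, so $zf\in J_F^{|F|+1}$ and again $f\in J_F^{|F|}$. Both implications are seen by expanding in a basis of $W$ that contains $z$ and a basis of $W_F$. In the exterior algebra the conclusions hold modulo $z$, which suffices since $z^2=0$. By induction, $zf\in z\prod_{e'\ne e}J_{e'}$.

Finally, by induction applied to $W/z$, every element of the intersection is congruent modulo $z$ to an element of the product.
\end{proof}

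For the rest of this section let $B=\Sym W$. For $a\in\Zz^E$, let $\nu(a)$ be the sum of the absolute values of the negative entries of $a$.

\begin{lemma}\label{local-lemma}
Suppose that all $W_e$ are nonzero, and let $Y\to\Spec B$ be the multigraded $\operatorname{Proj}$ of $\bigoplus_{a\in\Nn^E}J^a$. Then $Y$ is normal, $H^0(Y,\Oo(a))=J^a$ for $a\ge0$, and
\[
H^j(Y,\Oo(a))=0\qquad\text{for all $a\in\Zz^E$ and $j\ge\max(1,\nu(a))$.}
\]
In characteristic zero, $Y$ has rational singularities.
\end{lemma}

\begin{proof}
By Lemma~\ref{CH-lemma}, $J^a$ consists of the polynomials whose $J_F$-adic order is at least $\sum_{e\in F}a_e$ for all $F$. So $\bigoplus J^a$ is cut out of a polynomial ring by valuations, and is normal.

For the rest, use induction on $\dim W$. Let $z\in W_e$ be general, and let bars refer to the arrangement in $W/z$. Lemma~\ref{CH-lemma} gives exact sequences $0\to J^a\xrightarrow{z}J^{a+e}\to\bar J^{a+e}\to0$ for $a\ge0$. Hence, for all $a$,
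\begin{equation}\label{hyperplane}
0\to\Oo_Y(a)\to\Oo_Y(a+e)\to\Oo_{\bar Y}(a+e)\to0
\end{equation}
is exact. If $W_e=\fld z$, then $\bar Y$ is empty and $\bar J_e=0$. Otherwise the inductive hypothesis applies to $\bar Y$.

When $a+e\ge0$, the last map of \eqref{hyperplane} is onto on sections and its target has no higher cohomology. So $H^j(\Oo_Y(a))$ injects into $H^j(\Oo_Y(a+e))$ for $j\ge1$. When $a\ge0$, the snake lemma also shows that $H^0(\Oo_Y(a))/J^a\cong H^0(\Oo_Y(a+e))/J^{a+e}$. All these groups vanish for $a=(m,\dots,m)$ with $m\gg0$, and $e$ was arbitrary. This settles the cases $\nu(a)\le1$. For $\nu(a)\ge2$, choose $e$ with $a_e<0$ and use \eqref{hyperplane} and induction on $\nu(a)$.

In characteristic zero, let $\sigma:Y'\to Y$ be a resolution. For sufficiently general $z$, Bertini's theorem shows that $\sigma^{-1}(\bar Y)$ resolves $\bar Y$, which has rational singularities by induction. Pulling back \eqref{hyperplane}, we see that $H^j(\Oo_{Y'}(a))\to H^j(\Oo_{Y'}(a+e))$ is onto for $j\ge1$ and $a\ge0$. But $H^j(\Oo_{Y'})=0$, since $Y'\to\Spec B$ is a proper birational map of smooth varieties. Thus all these groups vanish, and $R^j\sigma_*\Oo_{Y'}=0$.
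\end{proof}

Now let $\phi_e:M_e\to W$ be linear maps of finite-dimensional spaces with images $W_e$, and let $s_e\ge1$ be integers. For $F\subset E$ put
\[
M_F=\bigoplus_{e\in F}M_e,\qquad Z_F=\ker(\phi:M_F\to W),\qquad\Lambda_F=\bigotimes_{e\in F}\Lambda^{\ge s_e}M_e.
\]
We regard $\Lambda_F$ as a quotient space of $\Lambda M_F=\bigotimes_{e\in F}\Lambda M_e$, and give $\Lambda^{s_e+i}M_e$ homological degree $i$. Let $N_F$ be the image of $\Lambda Z_F$ in $\Lambda_F$.

The Koszul differential $\partial$ of $B\otimes\Lambda M_E$ descends to $T=B\otimes\Lambda_E$. Let $P$ be the image of
\[
\bigotimes_e\partial_e:\ T_0=B\otimes\bigotimes_e\Lambda^{s_e}M_e\longrightarrow B\otimes\bigotimes_e\Lambda^{s_e-1}M_e.
\]
This is a torsion-free $B$-module, and there is an augmentation $T\to P$. If all $\phi_e$ are injective and all $s_e=1$, then $T$ is the derived tensor product of the ideals $J_e$, and $P$ is their product. Other values of $s_e$ are needed only in Section~\ref{CM-section}.

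Let $P_F$ be the module $P$ formed from the maps $M_e\to W/W_F$, $e\notin F$. It is torsion-free over $B/J_F$. It is zero unless $F$ is a \emph{flat}, meaning that $W_e\subset W_F$ only for $e\in F$. Modulo $J_F$ the differentials $\partial_e$ with $e\in F$ vanish. Reducing modulo $J_F$ and augmenting the other factors therefore defines a map
\[
\rho_F:H_\bullet(T)\to\Lambda_F\otimes P_F.
\]

\begin{theorem}\label{homology-thm}
List the flats in order of nondecreasing size. For each flat $F$, the map $\rho_F$ carries the common kernel of the preceding maps $\rho_{F'}$ onto $N_F\otimes P_F$. The common kernel of all the $\rho_F$ is zero.
\end{theorem}

\begin{proof}
Let $\zeta\in\Lambda Z_F$ and $\eta\in B\otimes\bigotimes_{e\notin F}\Lambda^{s_e}M_e$. Then $\zeta\wedge\eta$ is a cycle of $T$. Its class is killed by $J_F$, because $\partial(u\wedge\zeta\wedge\eta)=\phi(u)\,\zeta\wedge\eta$ in $T$ for $u\in M_F$. If the flat $F'$ precedes $F$, then $J_F\not\subset J_{F'}$, so $\rho_{F'}$ kills this class by torsion-freeness. On the other hand, $\rho_F$ maps the span of these classes onto $N_F\otimes P_F$.

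Grade everything by homological degree, and also by giving $W$ and the $M_e$ degree one. Write $[\;\cdot\;]$ for the bigraded Hilbert series. By the previous paragraph, it suffices to prove the coefficientwise inequality
\begin{equation}\label{upper}
[H_\bullet(T)]\le\sum_{F\subset E}[N_F][P_F].
\end{equation}
We use induction on $\dim M_E$. If $\phi=0$, then $H_\bullet(T)=T=N_E\otimes P_E$. Otherwise choose $e$ with $W_e\ne0$, and $z\in M_e$ with $\phi(z)$ general. Single primes will refer to the data with $e$ deleted. Double primes will refer to the data in which $M_e$ and $W$ are replaced by $M_e/z$ and $W/\phi(z)$.

Write $M_e=\fld z\oplus M$ and put $C=z\wedge\Lambda^{s_e-1}M$. Then $C\otimes T'$ is a subcomplex of $T$. Since $\Lambda^{\ge s_e}M_e/C=\Lambda(\fld z)\otimes\Lambda^{\ge s_e}M$, the quotient has the Koszul complex of $\phi(z)$ as a tensor factor, and is quasi-isomorphic to $T''$. Thus
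\[
[H_\bullet(T)]\le[C][H_\bullet(T')]+[H_\bullet(T'')].
\]
Let $F\subset E\sm e$ and $F^+=F\cup e$. We have $N'_F=N_F$ and $P''_{F^+}=P_{F^+}$. So \eqref{upper} will follow from
\begin{equation}\label{pair}
[N_F][P_F]+[N_{F^+}][P_{F^+}]\ \ge\ [C][N_F][P'_F]+[N''_F][P''_F]+[N''_{F^+}][P_{F^+}].
\end{equation}
Note that $Z_{F^+}$ maps onto $Z''_{F^+}$, so $N_{F^+}$ maps onto $N''_{F^+}$.

\smallskip\noindent\emph{Case 1: $W_e\not\subset W_F$.} Then $\phi(z)\notin W_F$, so $Z''_F=Z_F$ and $N''_F=N_F$. The kernel of the natural surjection $P_F\to P''_F$ contains $\partial_e(C\otimes P'_F)$. The map $\partial_e$ is injective on $C\otimes P'_F$, because its component in $\Lambda^{s_e-1}M\otimes P'_F$ is multiplication by $\phi(z)$. Hence $[P_F]\ge[C][P'_F]+[P''_F]$, which gives \eqref{pair}.

\smallskip\noindent\emph{Case 2: $W_e\subset W_F$.} Then $P_F=P''_F=0$ and $P'_F=P_{F^+}$. The projection $Z_{F^+}\to M_e$ is onto; let $\sigma$ be a section. For $c\in C$ and $\zeta\in\Lambda Z_F$, the element $\sigma(c)\wedge\zeta$ has the same image in $\Lambda_{F^+}$ as $c\wedge\zeta$, since its other terms have degree less than $s_e$ in $M_e$. Thus $C\otimes N_F$ lies in $N_{F^+}$, and it maps to zero in $N''_{F^+}$. Hence $[N_{F^+}]\ge[C][N_F]+[N''_{F^+}]$, which gives \eqref{pair}.
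\end{proof}

\section{The Cohomology of $\PV^d(G)$}\label{cohomology-section}

Let $R$ be the kernel of $U\otimes\Oo\to\Oo(1)$ on $\Pp^d$. Its fiber at $p$ is the space of linear forms vanishing at $p$. For $m\ge0$ the Koszul complex gives a resolution
\begin{equation}\label{koszul}
\cdots\to\Lambda^{m+2}U\otimes\Oo(-1)\to\Lambda^{m+1}U\otimes\Oo\to\Lambda^mR(1)\to0,
\end{equation}
where $\Lambda^mR(1)$ means $(\Lambda^mR)\otimes\Oo(1)$. In particular $H^0(\Lambda^mR(1))=\Lambda^{m+1}U$.

Let $R_v$ be the pullback of $R$ from the factor $v$ of $X$, and put $\Omega_c=\bigotimes_v\Lambda^{c_v}R_v$ for $c\in\Nn^V$. We use two standard facts, valid in all characteristics. First, Bott's formula for $\Pp^d$ and the K\"unneth formula give, for $c,c'\in\Nn^V$,
\begin{equation}\label{bott}
H^j(\Omega_c(-c'))=0\quad\text{if $j\ge|c'|$, unless $c=c'$ and $j=|c|$.}
\end{equation}
Second, by Beilinson's resolution of the diagonal \cite{Bei} applied in each factor, every bounded complex $\cF$ of coherent sheaves on $X$ is built from the complexes
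\begin{equation}\label{beilinson}
R\Gamma(\cF\otimes\Omega_c)\otimes\Oo(-c)[\,|c|\,].
\end{equation}
Here ``built from'' means obtained by successive extensions in the derived category. The first step is the evaluation map $R\Gamma(\cF)\otimes\Oo\to\cF$. For complexes, $H^j$ denotes hypercohomology and tensor products are derived.

\begin{defn}
A bounded complex $\cF$ of coherent sheaves on $X$ is \emph{regular} if $H^j(\cF\otimes\Omega_c)=0$ for all $j>0$ and $c\in\Nn^V$.
\end{defn}

This is a version of Castelnuovo-Mumford regularity, and it has the expected properties.

\begin{lemma}\label{regular-lemma}
\begin{enumerate}
\item[(a)] A complex is regular if and only if it is built from complexes $\Oo(-c)[i]$ with $c\in\Nn^V$ and $i\ge|c|$. Regularity is preserved by extensions, cones, direct summands and tensor products. The bundles $\Lambda^mR_v(v)$ and $\Oo(b)$, $b\ge0$, are regular.
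\item[(b)] Let $\cF$ and $\cG$ be regular. Then $H^j(\cG(-c))=0$ for $0\ne c\in\Nn^V$ and $j\ge|c|$, and $H^0(\cF)\otimes H^0(\cG)\to H^0(\cF\otimes\cG)$ is onto.
\item[(c)] Let $F$ be a flat of $G$, and put $\delta_A=|A|-1$ for each block $A$. If $\cF$ is regular on $X_F$, then the direct image of $\cF(\delta)$ is regular on $X$.
\item[(d)] If $\cF$ is a regular sheaf, then the $i$th term of the minimal free resolution of the $S$-module $\bigoplus_{b\ge0}H^0(\cF(b))$ is $\bigoplus_{|c|=i}H^0(\cF\otimes\Omega_c)\otimes S(-c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{koszul}, \eqref{bott} and \eqref{beilinson}.

The first claim of (b) follows from (a) and \eqref{bott}. By \eqref{beilinson}, the cone of $H^0(\cF)\otimes\Oo\to\cF$ is built from complexes $\Oo(-c)[i]$ with $i\ge\max(1,|c|)$. Its tensor product with $\cG$ therefore has $H^0=0$, which proves the second claim.

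For (c), choose one vertex in each block. The restriction of $\Omega_c$ to $X_F$, twisted by $\delta$, is the product of a bundle $\Omega_{c'}$ of $X_F$, coming from the chosen vertices, with one regular bundle $\Lambda^{c_v}R(1)$ for each other vertex. Now apply (a).

For (d), the complex $\Lambda^mU\otimes\Oo\to\Lambda^{m-1}U\otimes\Oo(1)\to\dots\to\Oo(m)$ is a right resolution of $\Lambda^mR$. Tensor products of these resolve $\cF\otimes\Omega_c$ by sums of the acyclic sheaves $\cF(b)$, $b\ge0$. Taking sections gives the degree $c$ part of the Koszul complex of the module in question. So its $\Tor_{|c|-j}(-,\fld)$ in degree $c$ is $H^j(\cF\otimes\Omega_c)$.
\end{proof}

The next proposition controls the global versions of the spaces $N_F$.

\begin{proposition}\label{exterior-prop}
Let $(y_e)_{e\in E}$ be a finite family of vectors in a vector space $Y$ of dimension $g$. In the bundle of algebras $\Lambda=\Lambda(R^*\otimes Y)$ on $\Pp^d$, let $\Pi$ be the product of the ideals $J_e$ generated by $R^*\otimes y_e$. Then $\Pi^*(g)$ and $(\Lambda/\Pi)^*(g)$ are regular.
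\end{proposition}

\begin{proof}
All sheaves below are constant in any local trivialization of $R$, so they are vector bundles and we may argue fiberwise. Let $Y_F$ be the span of the $y_e$ with $e\in F$, let $g_F=\dim Y_F$, and let $J_F$ be the ideal generated by $R^*\otimes Y_F$. Let $\Pi_F$ be the ideal $\Pi$ formed from the images in $Y/Y_F$ of the $y_e$ with $e\notin F$. For $F\ne\emptyset$ put
\[
K_F=\Lambda^{|F|-1}(R^*\otimes Y_F)\cap\bigcap_{F'\subsetneq F}J_{F'}^{|F'|}.
\]
This depends only on $(y_e)_{e\in F}$. We prove the proposition by induction on $|E|$, together with the claim that $K_E^*(g_E)$ is regular when $E\ne\emptyset$. If $E=\emptyset$, then $\Pi^*(g)=\Lambda^*(g)$ is the $g$th tensor power of the regular bundle $(\Lambda R)(1)$.

Otherwise fix $e\in E$ and let $\Pi'=\prod_{e'\ne e}J_{e'}$. List the sets $F$ containing $e$ in order of nondecreasing size, and intersect $\Pi'$ successively with the ideals $J_F^{|F|}$. By Lemma~\ref{CH-lemma} this filtration ends at $\Pi$. The quotient at step $F$ embeds in
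\[
J_F^{|F|-1}/J_F^{|F|}=\Lambda^{|F|-1}(R^*\otimes Y_F)\otimes\Lambda(R^*\otimes Y/Y_F).
\]
We claim that its image is $K_F\otimes\Pi_F$. The image of $\Pi'$ has its second factor in $\Pi_F$. An element that survives to step $F$ lies in $J_{F'}^{|F'|}$ for all $F'\subsetneq F$. These ideals are extended from graded ideals of $\Lambda(R^*\otimes Y_F)$, so the image has its first factor in $K_F$. Conversely, $K_F\cdot\prod_{e'\notin F}J_{e'}$ maps onto $K_F\otimes\Pi_F$. It lies in $J_{F'}^{|F'|}$ whenever $F'\not\supset F$, since then $K_F\subset J_{F\cap F'}^{|F\cap F'|}$. So it lies in $\Pi'$, by Lemma~\ref{CH-lemma}, and survives to step $F$. This proves the claim.

By induction, $\Pi'^*(g)$ and $(\Lambda/\Pi')^*(g)$ are regular, and so is
\begin{equation}\label{KF}
(K_F\otimes\Pi_F)^*(g)=K_F^*(g_F)\otimes\Pi_F^*(g-g_F)
\end{equation}
for $F\ne E$. To treat $K_E$, take $Y=Y_E$ for the moment and consider exterior degree $|E|-1$, in which $\Pi$ vanishes. There the dual of the filtration exhibits $K_E^*(g_E)$ as the quotient of a summand of $\Pi'^*(g_E)$ by a subbundle filtered by summands of the bundles \eqref{KF} with $F\ne E$. Hence $K_E^*(g_E)$ is regular.

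For arbitrary $Y$, it follows that \eqref{KF} is regular for $F=E$ too, so $(\Pi'/\Pi)^*(g)$ is regular. Therefore $(\Lambda/\Pi)^*(g)$ is regular, and so is the quotient $\Pi^*(g)$ of $\Lambda^*(g)$ by it.
\end{proof}

We return to the graph $G$, and fix integers $s_e\ge1$. For $e=[v,w]$ let $\cT_e$ be the complex on $X$ with terms
\[
(\cT_e)_i=\Lambda^{s_e+i}R_v(v-iw),\qquad i\ge0,
\]
and differential $\iota_{p_w}$. Let $\cT=\bigotimes_e\cT_e$, with signs as in a Koszul complex, and let $\cH_i$ be its homology sheaves. By Lemma~\ref{regular-lemma}(a), $\cT_e$ and $\cT$ are regular. Applying $\iota_{p_w}$ once more in every factor maps $\cT_0$ to $\bigotimes_e\Lambda^{s_e-1}R_v(v+w)$. Call the image $\cP=\cP(G)$.

Choose a basis $\xi_0,\dots,\xi_d$ of $U$, and consider the \emph{chart} of $X$ on which $p_v=(1,x_v)$ for all $v$. Such charts cover $X$. On the chart, $R_v$ has basis $\xi_j-x_{v,j}\xi_0$, and $\iota_{p_w}$ sends this element to $x_{w,j}-x_{v,j}$. So $\cT\to\cP$ restricts to the map $T\to P$ of Section~\ref{linear-section}, for
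\[
M_e=\fld^d,\qquad W=\fld^d\otimes\fld^V,\qquad\phi_e(u)=u\otimes(w-v).
\]
The flats are those of $G$, and $Z_F=\fld^d\otimes Z(F)$.

Let $F$ be a flat. For a block $A$ and $i\ge0$, let $\cN_{A,i}$ be the part of homological degree $i$ of the image of
\begin{equation}\label{defN}
\Lambda(R\otimes Z(F_A))\longrightarrow\bigotimes_{e\in F_A}\Lambda^{\ge s_e}R,
\end{equation}
twisted by $\Oo(|F_A|-i)$ and placed on the factor $A$ of $X_F$. For $c=(c_A)$ put $\cN_{F,c}=\bigotimes_A\cN_{A,c_A}$. The maps $\rho_F$ are defined globally, by restricting $\cT$ to $X_F$ and augmenting the factors $e\notin F$. Applying Theorem~\ref{homology-thm} on each chart, we see that their successive kernels filter $\cH_i$ with quotients
\begin{equation}\label{pieces}
\bigoplus_{|c|=i}\cN_{F,c}\otimes\cP(G/F),
\end{equation}
regarded as sheaves on $X$. The flat $F=\emptyset$ contributes only $\cP$, in degree $i=0$.

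\begin{proposition}\label{global-prop}
The sheaf $\cP$ is regular, and so is the kernel of the map of complexes $\cT\to\cP$. For $b\ge0$ we have $H^0(\cT(b))=H^0(\cH_0(b))$. If all $s_e=1$, then the substitution $\ell_e=p_v\wedge p_w$ maps $D_b(G)$ onto $H^0(\cP(b))$.
\end{proposition}

\begin{proof}
The image of the transpose of \eqref{defN} is the ideal $\Pi$ of Proposition~\ref{exterior-prop}, for $Y=Z(F_A)^*$ and the coordinate functionals, that of $e$ being repeated $s_e$ times. So \eqref{defN} has image $\Pi^*$ and kernel $(\Lambda/\Pi)^*$. Since
\[
|F_A|=\dim Z(F_A)+|A|-1,
\]
the bundle $\cN_{F,c}$ is a regular bundle on $X_F$ twisted by $\Oo(\delta-c)$.

For $F\ne\emptyset$, the sheaf $\cP(G/F)$ is regular on $X_F$ by induction on $|E|$. By \eqref{pieces}, the kernel of $\cT\to\cP$ is then built from complexes $\cG(\delta-c)[\,|c|\,]$ with $\cG$ regular on some $X_F$. These are regular on $X$ by Lemma~\ref{regular-lemma}(a) and (c). Since $\cT$ is regular, so is $\cP$.

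The pieces coming from $\cH_i$ with $i>0$ have $c\ne0$. By Lemma~\ref{regular-lemma}(b) on $X_F$, their twists by $\Oo(b)$ have no cohomology in degrees $\ge0$. Hence $H^0(\cT(b))=H^0(\cH_0(b))$.

Let all $s_e=1$. The first claim of Lemma~\ref{regular-lemma}(b) shows that $\Lambda^2U=H^0(R_v(v))$ maps onto $H^0(\cT_e)$. The second then shows that $D_b(G)$ maps onto $H^0(\cT(b))$. This in turn maps onto $H^0(\cP(b))$, because the kernel of $\cT\to\cP$ is regular. The composite is the stated substitution.
\end{proof}

\begin{theorem}\label{BW-thm}
For all $a\in\Nn^E$ and $b\in\Nn^V$,
\[
H^0(\PV,\Oo(a,b))=(\cR_G)_{a,b}\qquad\text{and}\qquad H^j(\PV,\Oo(a,b))=0\quad(j>0).
\]
The ring $\cR_G$ is normal, and every product $I^a$ has a linear free resolution over $S$.
\end{theorem}

\begin{proof}
A line through $(1,x_v)$ is determined by its direction. So over a chart, $\PV$ is the closure of the graph of the maps $[x_w-x_v]$, which is the variety $Y$ of Lemma~\ref{local-lemma}. The bundle $L_e$ is the subsheaf of $\pi^*\Oo(v+w)$ generated by the coordinates of $p_v\wedge p_w$. By that lemma, $\PV$ is normal and $R\pi_*\Oo(a,0)=\cP(G_a)$, formed with all $s_e=1$.

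Proposition~\ref{global-prop} for $G_a$ now gives both displayed formulas. Thus $\cR_G$ is a section ring of a normal variety, so it is normal. Up to a shift of grading, $I^a=\bigoplus_{b\ge0}H^0(\cP(G_a)(b))$, and Lemma~\ref{regular-lemma}(d) gives the linear resolution.
\end{proof}

\begin{remark}
The space $(\cR_G)_{a,b}$ is the module $W_D$ of \cite{Mag} for the diagram $D$ having $a_e$ columns $\{v,w\}$ for each edge $e=[v,w]$, and $b_v$ columns $\{v\}$ for each vertex. So Theorem~\ref{BW-thm} is a Borel-Weil theorem for all diagrams with at most two boxes in each column.
\end{remark}

\section{The Equations Defining $\PV^d(G)$}\label{equations-section}

In this section all $s_e=1$.

\begin{defn}
We define three families of elements of $A_G$.
\begin{enumerate}
\item The \emph{incidence forms} are the coordinates of $p_v\wedge\ell_e$, where $v$ is an endpoint of $e$.
\item Let $e_1,\dots,e_m$ be edges, not necessarily distinct, with a common endpoint. Let $\alpha_i\in\Lambda^{2+k_i}U$, where $k_i\ge1$ and $\sum k_i=d+1$. Then
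\[
\iota_{\ell_{e_1}}\alpha_1\wedge\dots\wedge\iota_{\ell_{e_m}}\alpha_m\in\Lambda^{d+1}U\cong\fld
\]
is a \emph{concurrency form}.
\item Let $H$ be a connected subgraph with $n\ge2$ vertices, $m$ edges, and cycle space $Z\subset\fld^m$ of dimension $g=m-n+1$. Let $\lambda\in\Lambda^{2m}((U^*)^m)$ be the exterior product of the $\ell_e$, $e\in E(H)$, each placed in its own summand. The space $\Theta_H$ of \emph{cycle forms} of $H$ is spanned by the pairings
\[
\langle\zeta\wedge\eta,\lambda\rangle,\qquad\zeta\in\Lambda^{m+g}(U\otimes Z),\quad\eta\in\Lambda^{n-1}(U\otimes\fld^m).
\]
\end{enumerate}
Let $\sI_G$ be the ideal generated by the incidence and concurrency forms.
\end{defn}

If $\ell$ passes through $p$, then $\iota_\ell\alpha$ lies in the exterior algebra of the $d$-dimensional space of linear forms vanishing at $p$. So $\sI_G$ vanishes on all pictures of $G$.

For $f\in D_b(G)$, we write $\rho_F(f)$ for the result of applying $\rho_F$ to the image of $f$ in $H^0(\cH_0(b))$. Concretely, restrict the points to $X_F$, and for $e=[v,w]$ substitute
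\begin{equation}\label{substitute}
\ell_e=p_v\wedge q_e\quad(e\in F),\qquad\ell_e=p_v\wedge p_w\quad(e\notin F).
\end{equation}
The result, a multilinear form in new vectors $q_e\in U^*$, is $\rho_F(f)$.

\begin{lemma}\label{star-lemma}
If $f\in D_b(G)$ and $\rho_F(f)=0$ for all flats $F$, then $f\in\sI_G$.
\end{lemma}

\begin{proof}
By Theorem~\ref{homology-thm} and Proposition~\ref{global-prop}, $f$ maps to zero in $H^0(\cT(b))$. Resolve each term of $\cT_e$ by \eqref{koszul}. This gives a quasi-isomorphic complex with summands $\Lambda^{2+i+j}U\otimes\Oo(-iv-jw)$, for $i,j\ge0$, and differential $\iota_{p_v}+\iota_{p_w}$. Let $\cL$ be the tensor product of these complexes. It consists of summands $\Oo(-c)$ in homological degree $|c|$, and $H^0(\cL_0(b))=D_b(G)$. Thus $f$ lies in the image of the connecting map from $H^{-1}((\cL/\cL_0)(b))$.

Let $\cL^v$ be the subcomplex of summands for which $c$ is a multiple of $v$. If $c$ has at least two nonzero entries, then $H^{|c|-1}(\Oo(b-c))=0$. So it suffices to find the image of $H^{-1}((\cL^v/\cL_0)(b))$ for each $v$.

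Write $\cL^v_i=\Gamma_i\otimes\Oo(-iv)$. Then $\Gamma=\bigoplus\Gamma_i$ is the tensor product of a factor $\Lambda^{\ge2}U$ for each edge at $v$ and a factor $\Lambda^2U$ for each other edge. It is a $\Lambda U^*$-module under contraction, and the differential is multiplication by $p_v$. For $i\ge1$, the group $H^{i-1}(\Oo(b-iv))$ is nonzero only when $i=1$ and $b_v>0$, or $i=d+1$ and $b_v=0$.

\smallskip\noindent\emph{Case 1: $b_v>0$.} The image is that of $H^0(\cL^v_1(b))$, and is spanned by multiples of incidence forms.

\smallskip\noindent\emph{Case 2: $b_v=0$.} The terms $\cL^v_i(b)$ with $1\le i\le d$ have no cohomology, so the group $H^{-1}$ is a quotient of $H^d(\cL^v_{d+1}(b))\cong\Gamma_{d+1}\otimes S_b$. For $\alpha\in\Gamma_{d+1}$, the map $\omega\mapsto\omega\alpha$ sends the exact Koszul complex with terms $\Lambda^{d+1-i}U^*\otimes\Oo(-iv)$ to $\cL^v$. By naturality, the connecting map sends $\alpha\otimes h$ to $h\,\theta\alpha$, where $\theta$ spans $\Lambda^{d+1}U^*$. If $\alpha=\bigotimes\alpha_e$ with homogeneous factors, then the form $\theta\alpha$ is $\pm\langle\bigwedge_e\iota_{\ell_e}\alpha_e,\theta\rangle$. This is a multiple of a concurrency form.
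\end{proof}

\begin{lemma}\label{cycle-lemma}
Let $H$ be a connected graph with at least two vertices.
\begin{enumerate}
\item[(a)] $\Theta_H$ vanishes on every picture of $H$ whose points are not all equal.
\item[(b)] For the flat $F=E(H)$ of $H$, the space $\rho_F(\Theta_H)$ contains $H^0(\cN_{F,0})$.
\item[(c)] If $e,e'$ are copies of one oriented edge, then setting $\ell_{e'}=\ell_e$ maps $\Theta_H$ into the ideal of $A_{H-e'}$ generated by $\Theta_{H-e'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $\lambda$ is the Pl\"ucker vector of the $2m$-dimensional space $\Sigma\subset(U^*)^m$ that is the direct sum of the planes corresponding to the $\ell_e$.

(a) For $t\in\fld^n$, the vector $(t_wp_w-t_vp_v)_{e=[v,w]}$ lies in $\Sigma$ and is annihilated by $U\otimes Z$. It vanishes only for $t=0$, since $H$ is connected and the points are not all equal. So the image of $U\otimes Z$ in $\Sigma^*$ has dimension at most $2m-n<m+g$, and $\zeta$ restricts to zero on $\Sigma$.

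(b) Choose a basis of $\fld^m$ whose first $g$ vectors span $Z$, and use it to identify $\Lambda(U\otimes\fld^m)$ with $(\Lambda U)^{\otimes m}$. Take
\[
\zeta\wedge\eta=\alpha_1\otimes\dots\otimes\alpha_g\otimes u_1\otimes\dots\otimes u_{n-1},
\]
where $u_j\in U$, $\alpha_i\in\Lambda^{k_i+1}U$, $k_i\ge0$ and $\sum k_i=m$. When all $\ell_e=p\wedge q_e$, the element $\lambda$ is, up to sign, the product of the Pl\"ucker vector of $(\fld p)^m$ and $\bigwedge_eq_e$. Contraction with the former is a nonzero constant multiple of $\iota_p^{\otimes m}$, whichever basis of $\fld^m$ is used. It therefore produces, up to a nonzero constant, the section
\[
u_1(p)\cdots u_{n-1}(p)\ \iota_p\alpha_1\otimes\dots\otimes\iota_p\alpha_g
\]
of $\Lambda^m(R\otimes Z)(m)$. By \eqref{koszul} and Lemma~\ref{regular-lemma}(b), these sections span all sections. Pairing with $\bigwedge_eq_e$ is the map \eqref{defN} onto $\cN_{F,0}$. Its kernel, twisted by $\Oo(m)$, is regular by Proposition~\ref{exterior-prop}, so it is onto on sections.

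(c) We have $Z=Z'\oplus\fld(e'-e)$, where $Z'$ is the cycle space of $H-e'$. Consider the automorphism of $\fld^m$ that sends $e'$ to $e'+e$ and fixes the other edges. When $\ell_e=\ell_{e'}$, its transpose acts unipotently on $\Sigma$, and so fixes $\lambda$. We may thus replace $Z$ by $Z'\oplus\fld e'$.

Expand $\zeta\wedge\eta$ accordingly. A term that pairs nontrivially with $\lambda$ has exactly two factors in $U\otimes e'$, and hence at least $(m-1)+(g-1)$ factors in $U\otimes Z'$. It contributes a linear form in $\ell_e$ times an element of $\Theta_{H-e'}$.
\end{proof}

\begin{theorem}\label{equations-thm}
For every graph $G$ and every $d\ge2$, the prime ideal $\pp_G$ of $\PV^d(G)$ is generated by the incidence forms, the concurrency forms, and the cycle forms of the connected subgraphs of $G$.
\end{theorem}

\begin{proof}
We have seen that these forms lie in $\pp_G$. An element of $\pp_G$ of degree $(a,b)$ lifts to an element of $D_b(G_a)$ killed by $\rho_\emptyset$. Identifying the copies of each edge sends the forms of $G_a$ into the ideal generated by those of $G$; for cycle forms this is Lemma~\ref{cycle-lemma}(c). So we may replace $G$ by $G_a$, and consider $f\in D_b(G)$ with $\rho_\emptyset(f)=0$.

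If all $\rho_F(f)$ vanish, then Lemma~\ref{star-lemma} finishes the proof. Otherwise let $F\ne\emptyset$ be the first flat with $\rho_F(f)\ne0$. By \eqref{pieces},
\[
\rho_F(f)\in H^0\Big(\bigotimes_A\cN_{A,0}\otimes\cP(G/F)(b)\Big).
\]
All the factors are regular on $X_F$, so this space is spanned by products of their sections. By Lemma~\ref{cycle-lemma}(b) for each block and Proposition~\ref{global-prop} for $G/F$, there is an element
\[
f'\in\bigotimes_{|A|\ge2}\Theta_{(A,F_A)}\otimes S_b\otimes\bigotimes_{e\notin F}\Lambda^2U
\]
with $\rho_F(f')=\rho_F(f)$. It lies in the ideal of cycle forms, since $F\ne\emptyset$.

If a flat $F'$ precedes $F$, then some block $A$ of $F$ is contained in no block of $F'$. At a general point of $X_{F'}$ the points of $A$ are not all equal. So $\rho_{F'}(f')=0$ by \eqref{substitute} and Lemma~\ref{cycle-lemma}(a). We may therefore replace $f$ by $f-f'$ and continue with the next flat.
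\end{proof}

Now let $d=2$, and let $G$ have no parallel edges. We regard $\ell_e$ as a linear form, using $\Lambda^2U^*\cong U$. A \emph{rigidity circuit} is a minimal nonempty edge set $C$ with $|C|\ge2|V(C)|-2$. It is connected and satisfies this with equality.

For a subgraph $H$, let $\mathbf M_H$ be the matrix with rows $\ell_e\otimes(w-v)\in U\otimes\fld^{V(H)}$, for $e=[v,w]\in E(H)$. It has three columns $(v,0),(v,1),(v,2)$ for each vertex $v$.

Let $C$ be a rigidity circuit with $n$ vertices, and fix a vertex $r$ of $C$. For each monomial $\mu$ of degree $n-1$ in $\xi_0,\xi_1,\xi_2$, choose one factorization $\mu=\prod_{v\ne r}\xi_{j(v)}$. Let $\tau_\mu(C)$ be the maximal minor of $\mathbf M_C$ obtained by deleting the three columns of $r$ and the columns $(v,j(v))$.

Write $\tau_0(C)$ for the minor with $\mu=\xi_0^{n-1}$. When $\ell_e=b_e\xi_0+m_e\xi_1-\xi_2$, it is the determinant of the linear system
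\[
y_w-y_v=m_e(x_w-x_v)\quad(e=[v,w]\in C),\qquad x_r=y_r=0.
\]
Eliminating the $y_v$ along a spanning tree shows that this is, up to sign, Martin's tree polynomial $\tau(C)$. It is a nonzero polynomial in the slopes $m_e$ \cite[Theorem 5.4]{M1}.

\begin{theorem}\label{plane-thm}
Let $G$ have no parallel edges. The prime ideal of $\PV^2(G)$ is minimally generated by:
\begin{enumerate}
\item the forms $\ell_e(p_v)$, for $v$ an endpoint of $e$;
\item the determinants $\det(\ell_e,\ell_{e'},\ell_{e''})$, for each set of three edges with a common endpoint;
\item the $\binom{|V(C)|+1}{2}$ minors $\tau_\mu(C)$, for each rigidity circuit $C$ of $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first two families generate $\sI_G$. At a general picture of a circuit $C$ with $n$ vertices, the kernel of $\mathbf M_C$ contains the $(n+3)$-dimensional space of vectors $(q+t_vp_v)_v$, where $q\in U^*$ and $t\in\fld^n$. So $\mathbf M_C$ has rank at most $2n-3$, and its maximal minors lie in $\pp_G$.

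Next consider a cycle form of a connected subgraph $H$ with $n$ vertices and $m$ edges, taking $\zeta$ and $\eta$ decomposable. Up to sign it is the determinant $\zeta\wedge\eta\wedge\bigwedge_e(\ell_e\otimes e)$ of $3m$ row vectors in $U\otimes\fld^m$. Choose coordinates so that $3(n-1)$ of the columns are coordinates on $U\otimes(\fld^m/Z)\subset U\otimes\fld^{V(H)}$, and expand along these columns. The rows of $\zeta$ vanish there, and $\eta$ has only $n-1$ rows. So the cycle form lies in the ideal of $(2n-2)$-minors of $\mathbf M_H$. Any $2n-2$ edges of $H$ contain a rigidity circuit, and a further Laplace expansion puts the form in the ideal generated by maximal minors of matrices $\mathbf M_C$. By Theorem~\ref{equations-thm}, $\pp_G/\sI_G$ is generated in the degrees $(\sum_{e\in C}e,\,0)$.

Fix a circuit $C$ with $n$ vertices. By Lemma~\ref{star-lemma} and \eqref{pieces}, the dimension of $\pp_G/\sI_G$ in the corresponding degree is at most the sum of $\dim H^0(\cN_{F,0}\otimes\cP(C/F))$ over the nonempty flats $F$ of $C$. Since $R$ has rank two, $\Lambda^{|F_A|}(R\otimes Z(F_A))$ vanishes unless $|F_A|\ge2|A|-2$. So only $F=C$ contributes, and $\cN_{C,0}$ is a quotient bundle of
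\[
\Lambda^{2n-2}(R\otimes Z(C))(2n-2)\cong\Oo(n-1).
\]
The dimension is therefore at most $\binom{n+1}{2}$.

Now evaluate on the pictures in which all points equal $p=(1,x,y)$. Here $x$, $y$ and the slopes are independent parameters, and $\sI_G$ vanishes. The three columns of each vertex satisfy a linear relation with coefficients $1,x,y$, whence
\begin{equation}\label{restrict}
\tau_\mu(C)=\pm\mu(p)\,\tau_0(C)
\end{equation}
on these pictures. So the $\tau_\mu(C)$ are linearly independent modulo $\sI_G$, and form a basis of $\pp_G/\sI_G$ in their degree.

This proves generation. Since no circuit contains another, it also shows that no $\tau_\mu(C)$ is redundant. For a generator of type (1) or (2), no other generator has smaller or equal multidegree, so it is not redundant either.
\end{proof}

\begin{example}
The graph $K_4$ is a rigidity circuit. The ideal of $\PV^2(K_4)$ is minimally generated by $12$ quadrics, $4$ cubics and $10$ sextics. On the affine chart of \cite{M1}, one sextic and the quadrics suffice, as the next corollary shows.
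\end{example}

Dehomogenizing gives the scheme-theoretic form of \cite[Theorem 5.6]{M1}, in every characteristic.

\begin{corollary}
The polynomials $y_v-m_ex_v-b_e$, for $v$ an endpoint of $e$, and the tree polynomials $\tau(C)$ generate the prime ideal of the affine picture variety. The tree polynomials generate the prime ideal of all relations among the slopes.
\end{corollary}

\begin{proof}
Put $p_v=(1,x_v,y_v)$ and $\ell_e=b_e\xi_0+m_e\xi_1-\xi_2$. By Cramer's rule, the generators of type (2) become redundant. By \eqref{restrict}, the form $\xi_0(p_r)^{n-1}\tau_\mu(C)\mp\mu(p_r)\tau_0(C)$ is killed by $\rho_C$, and it is also killed by $\rho_\emptyset$. The other flats of $C$ contribute nothing to the filtration of $\cH_0$, so this form lies in $\sI_G$ by Lemma~\ref{star-lemma}. This proves the first statement. For the second, write a relation among the slopes in terms of these generators, and set all $x_v$, $y_v$ and $b_e$ equal to zero.
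\end{proof}

\section{The Cohen-Macaulay Property}\label{CM-section}

Again let $G$ and $d\ge2$ be arbitrary. To find the depth of $\cR_G$ we need a vanishing theorem for negative line bundles. Let $\cQ_e$ be the tautological quotient of $U^*\otimes\Oo$ on the factor $e$ of $\Gr(G)$, restricted to $\PV$. It has rank $d-1$ and determinant $L_e$. The tautological sequence gives an exact sequence
\begin{equation}\label{inverse}
0\to L_e^{-1}\to\Lambda^2U^*\otimes\Oo\to U^*\otimes\cQ_e\to\Sym^2\cQ_e\to0.
\end{equation}

\begin{lemma}\label{length-lemma}
Let $\cC$ be a tensor product of bundles $\cQ_e$ and $\Sym^2\cQ_e$, with repetitions allowed, of total degree $t$ in the $\cQ_e$. Then $R\pi_*\cC$ is a sheaf, and it has a resolution of length at most $t$ by sums of bundles $\Oo(-c)$ with $c\in\Nn^V$.
\end{lemma}

\begin{proof}
First consider a bundle $\cC'=\bigotimes_e\Lambda^{d-s_e}\cQ_e$, where $e$ runs over the edges of some $G_a$ and $1\le s_e<d$. For $e=[v,w]$ there is an exact sequence
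\[
0\to\cQ_e^*\to R_v\to L_e(-v)\to0
\]
on $\PV$. Its truncated Koszul complex is a left resolution of $\Lambda^{s_e-1}\cQ_e^*\otimes L_e\cong\Lambda^{d-s_e}\cQ_e$, with $i$th term $\Lambda^{s_e+i}R_v((i+1)v)\otimes L_e^{-i}$.

So $\cC'$ has a left resolution beginning with $\pi^*\cT_0$, whose $i$th term is, over each chart, a sum of bundles $\Oo(a')$ with $\nu(a')=i$. By Lemma~\ref{local-lemma}, $\cC'$ has no higher direct images and $\cT_0\to\pi_*\cC'$ is onto. The inclusions $\cQ_e^*\subset R_v$ and $L_e\subset\Oo(v+w)$ embed $\pi_*\cC'$ in $\bigotimes_e\Lambda^{s_e-1}R_v(v+w)$, and the composite is the map defining $\cP$. Hence $R\pi_*\cC'=\cP(G_a)$, which is regular by Proposition~\ref{global-prop}.

Let $\cC_0$ be obtained from $\cC$ by replacing each $\Sym^2\cQ_e$ with $\cQ_e^{\otimes2}$. Tensoring the sequences $0\to\Lambda^2\cQ_e\to\cQ_e^{\otimes2}\to\Sym^2\cQ_e\to0$ gives a left resolution of $\cC$ that begins with $\cC_0$ and consists of sums of bundles of type $\cC'$. It follows that $R\pi_*\cC$ is a regular sheaf, and is the quotient of $\pi_*\cC_0$ by a regular subsheaf.

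Now $\pi_*\cC_0$ is the sheaf $\cP$ of a graph with $t$ edges and all $s_e=d-1$. Let $\cT$ be the corresponding complex. By Proposition~\ref{global-prop} and the previous paragraph, $H^0(\cT\otimes\Omega_c)$ maps onto $H^0(\pi_*\cC\otimes\Omega_c)$. Here $\cT_e$ is the two-term complex $\Oo(-w)\to\Lambda^{d-1}R_v(v)$. By \eqref{koszul}, it is built from $\Oo$, $\Oo(-v)[1]$ and $\Oo(-w)[1]$. So $\cT$ is built from complexes $\Oo(-c')[\,|c'|\,]$ with $|c'|\le t$, and \eqref{bott} gives $H^0(\cT\otimes\Omega_c)=0$ for $|c|>t$. Sheafifying the resolution of Lemma~\ref{regular-lemma}(d) completes the proof.
\end{proof}

\begin{theorem}\label{CM-thm}
If $a\ge0$ and all $b_v\ge1$, then
\[
H^j(\PV,\Oo(-a,-b))=0\qquad\text{for }j<d|V|.
\]
The ring $\cR_G$ is a normal Cohen-Macaulay domain. In characteristic zero it has rational singularities.
\end{theorem}

\begin{proof}
Tensor products of the sequences \eqref{inverse} give a right resolution of $\Oo(-a,0)$ whose $t$th term is a sum of bundles $\cC$ of degree $t$, as in Lemma~\ref{length-lemma}. The bundles $\Oo(-c-b)$ on $X$ have cohomology only in degree $d|V|$. So that lemma gives $H^j(\cC(-b))=0$ for $j<d|V|-t$, and the first assertion follows.

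The passage to the ring is standard (compare \cite{Hyr}). Let $\widehat\PV$ be the relative spectrum of $\bigoplus_{a,b\ge0}\Oo(a,b)$, a vector bundle over $\PV$ of rank $h=|V|+|E|$. The natural map $\sigma:\widehat\PV\to\Spec\cR_G$ is proper and birational, and $R\sigma_*\Oo=\Oo$ by Theorem~\ref{BW-thm}. The preimage of the homogeneous maximal ideal $\mathfrak m$ is the zero section. Hence
\[
H^j_{\mathfrak m}(\cR_G)=H^j_{\PV}(\widehat\PV,\Oo)=\bigoplus H^{j-h}(\PV,\Oo(-a,-b)),
\]
where the sum is over all $a,b$ with strictly positive entries. This vanishes for $j<d|V|+h=\dim\cR_G$, so $\cR_G$ is Cohen-Macaulay. It is normal by Theorem~\ref{BW-thm}.

In characteristic zero, $\PV$ has rational singularities by Lemma~\ref{local-lemma}, and hence so does $\widehat\PV$. Since $R\sigma_*\Oo=\Oo$, so does $\Spec\cR_G$.
\end{proof}

\begin{remark}\label{split-rmk}
Let $G$ be the star with $13$ leaves. Then $\PV^2(G)$ is smooth, being a tower of $\Pp^1$-bundles over $\Pp^2$. Fix $13$ points on a smooth plane quartic as the leaves, and let the center move along the quartic. This traces a curve in a fiber of the projection to the leaves, which is the plane blown up at $13$ points. The curve has anticanonical degree $12-13<0$. Such curves cover a dense set, since $14$ general points lie on a smooth quartic. So no positive power of the anticanonical bundle has a nonzero section, and $\PV^2(G)$ is not Frobenius split in any positive characteristic.
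\end{remark}

\end{document}
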